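# On the Exact Minimax Risk of Predictive Density Estimation over Arbitrary Sparse Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the minimax Kullback–Leibler risk of Gaussian predictive density estimation, with its exact leading constant, over arbitrary parameter sets in the sparse regime. No symmetry, solidity, convexity or product structure is assumed, and the past and future designs may differ. The risk is the logarithm of a covering number: the least mass of narrow Gaussian kernels that dominates a wide kernel on the parameter set.

The proof rests on a formula for Bayes risks. For every prior on sparse vectors, the Gaussian mutual information equals the Legendre transform of the rate–distortion function, up to an explicit error of lower order. For general priors, this formula holds if and only if the posterior mean has negligible variance.

We evaluate the risk for stationary correlated designs, where the minimax constant has a phase transition in the future-to-past variance ratio, and for piecewise constant signals.

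## 1. Introduction and Main results

The sharp theory of sparse predictive density estimation has been built on reductions to a univariate problem. Such reductions are unavailable when the regressors are correlated or the parameter set ties coordinates together. This paper gives a formula that needs none. Earlier work is discussed after the results are stated.

We observe $X$ and wish to predict $Y$, where
$$X\sim N(A\theta,\mathbf I),\qquad Y\sim N(B\theta,\mathbf I)$$
are independent given $\theta\in\Theta\subset\mathbb R^n$. The designs $A$ and $B$ are known. Let $G$ be the matrix obtained by stacking them, so that $G^\top G=A^\top A+B^\top B$. The risk of a predictive density $\hat p$, and the minimax risk, are
$$\rho(\theta,\hat p)=\mathbb E_\theta\log\frac{p(Y\mid\theta)}{\hat p(Y\mid X)},\qquad R_N(\Theta)=\inf_{\hat p}\sup_{\theta\in\Theta}\rho(\theta,\hat p).$$

The *sequence model* with future-to-past variance ratio $r$ has $A=\mathbf I$ and $B=r^{-1/2}\mathbf I$. Then $G^\top G=v^{-1}\mathbf I$ with $v=r/(1+r)$. Let $\Theta_n[s]$ be the set of vectors with at most $s$ nonzero entries. In the sequence model, Mukherjee and Johnstone (2015) proved that
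$$R_N(\Theta_n[s])\sim \frac{s\log(n/s)}{1+r}\qquad\text{as } s/n\to0.\tag{1}$$

Throughout, $Z$ is a standard Gaussian vector and $\mathrm{Var}(\xi)=\mathbb E\|\xi-\mathbb E\xi\|^2$. We write $R_Q(S)$ for the minimax squared error in estimating $\xi\in S$ from $\xi+Z$. All priors have finite support.

### 1.1. Main Results

Our formula for the minimax risk is
$$\Psi(\Theta)=\sup_{u\in\mathbb R^n}\ \log\ \inf\Big\{\mu(\mathbb R^n):\int e^{-\|G(\theta-c)\|^2/2}\mu(dc)\ \ge\ e^{-\|A(\theta-u)\|^2/2}\ \text{ for all }\theta\in\Theta\Big\},\tag{2}$$
where $\mu$ ranges over positive measures. For each $u$ this is a linear covering program. It involves only distances, and no observations or decision rules.

As a check, let $\Theta=\mathbb R^n$ and let $A$ have full column rank. Integrating the constraint over $\theta$ shows that a Gaussian $\mu$ is optimal, and $\Psi=\frac12\log\{\det G^\top G/\det A^\top A\}$. This is the exact minimax risk found by Liang and Barron (2004).

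We use a notion of sparsity that does not refer to a basis. For a list $\mathcal V$ of linear subspaces, let $\mathrm{dist}(\Delta,\mathcal V)$ be the distance from $\Delta$ to their union.

**Definition.** A set $S$ is *$(k,\delta)$-thin* if each $\xi\in S$ has a list $\mathcal V_\xi$ of at most $e^k$ subspaces, each of dimension at most $k$, such that for all $\xi,\xi'\in S$ and $\Delta=\xi'-\xi$,
$$\mathrm{dist}(\Delta,\mathcal V_\xi)^2+\mathrm{dist}(\Delta,\mathcal V_{\xi'})^2\le(1+\delta)\|\Delta\|^2+k.\tag{3}$$
Taking the infimum over all such pairs $k>0$, $\delta\ge0$, we put
$$\mathcal E(S)=\inf\big\{\delta R_Q(S)+5\sqrt{kR_Q(S)}+2k\big\}.$$

Every subset of $\Theta_n[s]$ is $(s,0)$-thin: list the single subspace of vectors carried by the support of $\xi$. More generally, let
$$d(S)=\sup_{\xi\in S}\sum_i\min(\xi_i^2,1).$$
Every $S$ is $(4d(S),0)$-thin. To see this, list the coordinate subspace of $\{i:|\xi_i|>1\}$. The coordinates counted twice on the left of (3) then contribute at most $4d(S)$.

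**Theorem 1.1.** *For all designs $A,B$ and every nonempty $\Theta\subset\mathbb R^n$,*
$$\Psi(\Theta)-\mathcal E(G\Theta)\ \le\ R_N(\Theta)\ \le\ \Psi(\Theta)+\mathcal E(A\Theta).$$

**Corollary 1.1.** *In the sequence model, let $d=d(\Theta)$ and $R=\max\{R_Q(\Theta),R_Q(v^{-1/2}\Theta)\}$. For every nonempty $\Theta$,*
$$|R_N(\Theta)-\Psi(\Theta)|\le10\sqrt{dR/v}+8d/v.$$
*If $\Theta$ is star-shaped about $0$, then $R\le2(1+r)R_N(\Theta)$. Hence, for fixed $r$, we have $R_N(\Theta_n)\sim\Psi(\Theta_n)$ along every sequence of star-shaped sets with $R_N(\Theta_n)/d(\Theta_n)\to\infty$.*

The quantity $d$ is the risk of an oracle that knows which coordinates are large. The last condition says that finding those coordinates dominates the risk, as it does in (1).

Theorem 1.1 comes from a result about individual priors. For a random vector $\xi$, define
$$\mathcal I(\xi)=I(\xi;\xi+Z),\qquad F(\xi)=\inf_U\Big\{I(\xi;U)+\tfrac12\mathbb E\|\xi-U\|^2\Big\},$$
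where $I$ denotes mutual information and $U$ is any random vector defined jointly with $\xi$. Thus $F$ is a Legendre transform of the rate–distortion function of $\xi$. By the chain rule, the Bayes predictive risk of a prior on $\theta$ is
$$I(\theta;Y\mid X)=\mathcal I(G\theta)-\mathcal I(A\theta).\tag{4}$$

**Theorem 1.2.** *Let $\xi$ have any prior on a $(k,\delta)$-thin set, and let $M=\mathbb E\|\xi-\mathbb E[\xi\mid\xi+Z]\|^2$. Then*
$$0\le F(\xi)-\mathcal I(\xi)\le\delta M+5\sqrt{kM}+2k.$$

Some sparsity is needed: for a standard Gaussian $\xi$ in $\mathbb R^n$, the gap is $n(1-\log2)/2$. The next theorem identifies the obstruction for all priors. Let $m_t=\mathbb E[\xi\mid\sqrt t\,\xi+Z]$ and put
$$M(t)=\mathbb E\|\xi-m_t\|^2,\qquad\sigma^2(t)=\mathbb E\|m_t-\mathbb E[m_t\mid\xi]\|^2,\qquad g(t)=F(\sqrt t\,\xi)-\mathcal I(\sqrt t\,\xi).$$
So $\sigma^2(t)$ is the variance part of the Bayes risk $M(t)$.

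**Theorem 1.3.** *For every prior and $0<\eta<t$,*
$$g(t)/t\ \le\ \sigma^2(t)\ \le\ 4\{M(t-\eta)-M(t+\eta)\}+12\,g(t)/\eta.$$
*In particular, suppose that a sequence of priors has $M_n(t)=O(\Lambda_n)$ for each $t>0$. Then $g_n/\Lambda_n\to0$ in $L^1_{\rm loc}(0,\infty)$ if and only if $\sigma_n^2/\Lambda_n\to0$ in $L^1_{\rm loc}(0,\infty)$.*

There is a parallel formula for point estimation. Let $\Gamma(S)$ be the supremum of $\mathrm{Var}(\xi)$ over priors on $S$ that are sub-Gaussian at the noise level, meaning that
$$\mathbb E\,e^{\langle h,\xi-\mathbb E\xi\rangle}\le e^{\|h\|^2/2}\quad\text{for all }h.$$

**Theorem 1.4.** *Write $\mathcal E=\mathcal E(S)$. For every nonempty $S$ and $0<\eta<1$,*
$$\frac{R_Q(\sqrt{1+\eta}\,S)}{1+\eta}-\frac{2\mathcal E}\eta\ \le\ \Gamma(S)\ \le\ \frac{R_Q(\sqrt{1-\eta}\,S)}{1-\eta}+\frac{2\mathcal E}\eta.$$
*If $S$ is star-shaped about $0$, then $|R_Q(S)-\Gamma(S)|\le4\sqrt{\mathcal E R_Q(S)}+4\mathcal E$.*

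### 1.2. Discussion

The link between predictive risk and quadratic risk was developed by George, Liang and Xu (2006) and Brown, George and Xu (2008). Mukherjee and Johnstone (2017), which is our starting point, showed that proper Bayes rules attain (1). Other priors that attain it were found by Gangopadhyay and Mukherjee (2019) and by Zhai and Ročková (2026). These sharp results concern $\ell_0$ balls in the sequence model. For regression, and for unknown sparsity, Ročková (2023) obtained rates.

Metric entropy has long been used to determine minimax risks up to constant factors. See Le Cam (1973), Birgé (1983), Haussler and Opper (1997), Yang and Barron (1999), and, for convex sets in the sequence model, Neykov (2022). The inequality $\mathcal I\le F$ is the usual covering bound of that theory. Theorem 1.2 supplies the reverse inequality with constant one, and Theorem 1.1 is the resulting exact form of the local entropy principle.

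The closest Bayesian results concern planted structures. Niles-Weed and Zadik (2020) studied when the curve $M(t)$ of a discrete prior is a single step. Hou and Liu (2026) proved such a result for hidden sparse graphs. Lee, Pernice, Rajaraman and Zadik (2025) found the whole error curve for a weakly dense graph planted in an Erdős–Rényi graph, and found thresholds up to a constant factor for general set systems. Zadik (2026) relates integrals of $M(t)$ and of a rate–distortion function to reprove the majorizing measure theorem, where constant factors are immaterial. For Gaussian noise, Theorem 1.2 and Lemma 2.3 below give the curve for every prior on a thin set, whatever its dependence structure and amplitudes.

Our proof compares the parameter with a draw from its posterior. The exchangeability of this pair is the familiar Nishimori identity. The new step is to split the information carried by the draw into a part shared with the parameter and a part supplied by the noise. Condition (3) forces the second part to match the distortion term in $F$.

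### 1.3. Minimax risk for correlated designs and change points

The formula applies to sparse regression without any approximate orthogonality. The future design may also have a different correlation structure from the past one. Put $L=\log(n/s)$.

**Theorem 1.5.** *Let $s/n\to0$ and $m/s\to\infty$. Suppose that, for a fixed $\kappa$ and all $x\in\Theta_n[m]$,*
$$\kappa^{-1}\|x\|^2\le\|Ax\|^2\le\|Gx\|^2\le\kappa\|x\|^2.$$
*Then $R_N(\Theta)=\Psi(\Theta)+o(sL)$, uniformly over nonempty $\Theta\subset\Theta_n[s]$.*

We can evaluate $\Psi$ for stationary designs. Suppose that $A^\top A$ and $G^\top G$ are the $n\times n$ sections of fixed doubly infinite Toeplitz matrices $\mathbf A$ and $\mathbf G$. Assume that these have absolutely summable rows and that $\mathbf A\succeq\kappa^{-1}\mathbf I$. Define
$$v_j=\inf\Big\{\frac{x^\top\mathbf Ax}{x^\top\mathbf Gx}:x\in\mathbb R^{\mathbb Z},\ 1\le\|x\|_0\le j\Big\},\qquad\gamma=\max_{j\ge1}\frac{1-v_j}{j}.$$

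**Theorem 1.6.** *If $s\to\infty$ and $s/n\to0$, then $R_N(\Theta_n[s])=(\gamma+o(1))\,s\log(n/s)$.*

For example, take $A^\top A=(\varrho^{|i-j|})$ with $\frac12<\varrho<1$, and $B^\top B=r^{-1}\mathbf I$. Then
$$1-v_1=\frac1{1+r},\qquad1-v_2=\frac1{1+r(1-\varrho)}.$$
For $r\le1$ the maximum is at $j=1$, and the constant is that of (1). For $r>1/(2\varrho-1)$ the term $j=2$ is larger, so adjacent pairs of opposite sign are harder to predict than isolated spikes. The phase transition found by Mukherjee and Johnstone (2017) concerns the risk of a particular grid prior. This one occurs in the minimax risk itself.

Finally, let $\mathcal C_n[s]$ be the set of $\theta\in\mathbb R^n$ with $\theta_i\ne\theta_{i+1}$ for at most $s$ indices $i$. For $s\ge2$, its minimax squared error is known to have order $s\log(en/s)$ (Gao, Han and Zhang, 2020).

**Theorem 1.7.** *In the sequence model with fixed $r$, if $s\ge2$ and $s/n\to0$, then*
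$$R_N(\mathcal C_n[s])\sim\frac{\lfloor s/2\rfloor\log(n/s)}{1+r},\qquad R_Q(\mathcal C_n[s])\sim2\lfloor s/2\rfloor\log(n/s).$$

For large $s$, these constants are half of what a count of the $\binom ns$ models would suggest.

### 1.4. Organization of the Paper

Section 2 proves the results of Section 1.1, and Section 3 proves those of Section 1.3. Section 4 records some open questions. The lemmas are proved in the Appendix.

## 2. Proof of the main results

We use the identity
$$\mathcal I(\sqrt t\,\xi)=\tfrac12\int_0^tM(u)\,du\tag{5}$$
of Guo, Shamai and Verdú (2005), and the fact that $M$ is nonincreasing. We also use the minimax theorem for squared error: $R_Q(S)$ is the supremum of $M(1)$ over priors on $S$ (Johnstone, 2013, Ch. 4 and App. A). In the definition of $F$, we may use any side information $U$ together with any reconstruction $c(U)$.

**Lemma 2.1.** *With suprema over priors on $\Theta$,*
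$$R_N(\Theta)=\sup\{\mathcal I(G\theta)-\mathcal I(A\theta)\},\qquad\Psi(\Theta)=\sup\{F(G\theta)-\tfrac12\mathrm{Var}(A\theta)\}.$$

The next lemma gives the cost of describing a projection. Here $H$ denotes Shannon entropy.

**Lemma 2.2.** *Let $\Delta$ have finite support. Let $V$ be a subspace of dimension at most $k$ determined by $\Delta$, and let $P$ be the projection onto $V$. Put $W=P(\Delta+\tilde Z)$, where $\tilde Z$ is an independent standard Gaussian vector. Then*
$$\mathbb E\|\Delta-W\|^2\le\mathbb E\|\Delta-P\Delta\|^2+k,\qquad I(\Delta;V,W)\le H(V)+\tfrac k2\log\big(1+\mathbb E\|\Delta\|^2/k\big).$$

### 2.1. Proof of Theorem 1.2

For any $U$,
$$\mathcal I(\xi)\le I(\xi;U)+I(\xi;\xi+Z\mid U)\le I(\xi;U)+\tfrac12\mathbb E\|\xi-U\|^2.$$
Hence $\mathcal I\le F$.

For the reverse bound, draw $\xi'$ from the posterior given $\xi+Z$, conditionally independently of $\xi$. Put $\Delta=\xi'-\xi$. The pair $(\xi,\xi')$ is exchangeable, and $\mathbb E\|\Delta\|^2=2M$. Also $(\xi',\xi+Z)$ has the same law as $(\xi,\xi+Z)$, so $Z-\Delta$ is standard Gaussian. Expanding $\mathbb E\|Z-\Delta\|^2=\mathbb E\|Z\|^2$ gives
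$$\mathbb E\langle Z,\Delta\rangle=M.\tag{6}$$

The draw $\xi'$ depends on $(\xi,Z)$ only through their sum. Therefore
$$\mathcal I(\xi)=I(\xi';\xi,Z)=I(\xi';\xi)+I(\xi';Z\mid\xi).$$
Since $Z$ is independent of $\xi$, the last term is the mean divergence of the law of $Z$ given $(\xi,\xi')$ from the standard Gaussian law. The variational formula for relative entropy then gives, for every vector $h=h(\xi,\xi')$,
$$\mathcal I(\xi)\ge I(\xi';\xi)+\mathbb E\langle Z,h\rangle-\tfrac12\mathbb E\|h\|^2.\tag{7}$$

Let $V$ be a member of $\mathcal V_\xi$ nearest to $\Delta$, and let $P$ be the projection onto it. Take $h=\Delta-P\Delta$ and $b=\mathbb E\|h\|^2$. By exchangeability, the two terms on the left of (3) have the same mean. Thus
$$b\le(1+\delta)M+k/2.\tag{8}$$

*Lower bound on $\mathcal I$.* We have $\mathbb E\,e^{\chi_j^2/4}=2^{j/2}$, and the list $\mathcal V_\xi$ is independent of $Z$. By Jensen's inequality,
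$$\mathbb E\|PZ\|^2\le\mathbb E\max_{V'\in\mathcal V_\xi}\|P_{V'}Z\|^2\le4\log(e^k2^{k/2})\le6k.$$
Hence $\mathbb E\langle Z,P\Delta\rangle\le\sqrt{12kM}$. From (6) and (7),
$$\mathcal I(\xi)\ge I(\xi';\xi)+M-\sqrt{12kM}-b/2.\tag{9}$$

*Upper bound on $F$.* Since $F(\xi)=F(\xi')$, it suffices to describe $\xi'$. We use the side information $(\xi,V,W)$, with $W$ as in Lemma 2.2, and the reconstruction $\xi+W$. Apply the lemma conditionally on $\xi$, average by Jensen's inequality, and use $\log(1+x)\le\sqrt x$. This gives
$$F(\xi)\le I(\xi';\xi)+k+\sqrt{kM/2}+(b+k)/2.\tag{10}$$

The term $I(\xi';\xi)$ cancels when (9) is subtracted from (10). We are left with
$$F(\xi)-\mathcal I(\xi)\le b-M+3k/2+5\sqrt{kM},$$
and (8) completes the proof. ∎

### 2.2. Proof of Theorem 1.1 and Corollary 1.1

We first show that
$$\Psi(\Theta)=\sup\{F(G\theta)-F(A\theta)\}.\tag{11}$$
A constant $U$ gives $F(A\theta)\le\frac12\mathrm{Var}(A\theta)$. So by Lemma 2.1 the right side of (11) is at least $\Psi$.

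Conversely, fix a prior. Let $U$ take finitely many values and depend on $\theta$ only through $A\theta$. We may describe $G\theta$ by first giving $U$ and then coding for the conditional law of $\theta$ given $U$. Each conditional law is a prior on $\Theta$, so Lemma 2.1 yields
$$F(G\theta)\le I(A\theta;U)+\mathbb E\,F(G\theta\mid U)\le I(A\theta;U)+\tfrac12\mathbb E\,\mathrm{Var}(A\theta\mid U)+\Psi(\Theta).$$
The infimum of the first two terms on the right is $F(A\theta)$. Indeed, any description can be projected onto the convex hull of the support and rounded to a fine finite grid. This proves (11).

By Theorem 1.2, $0\le F(\xi)-\mathcal I(\xi)\le\mathcal E(S)$ for every prior on $S$. Apply this to $A\theta$ and $G\theta$, and compare (11) with the formula for $R_N$ in Lemma 2.1. Theorem 1.1 follows.

In the sequence model, $G\Theta$ is isometric to $v^{-1/2}\Theta$. Both this set and $\Theta$ are $(4d/v,0)$-thin, which gives the first claim of the corollary. By (4) and (5), the Bayes predictive risk is $\frac12\int_1^{1/v}M(t)\,dt\ge\frac12(v^{-1}-1)M(1/v)$. Taking suprema,
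$$R_Q(v^{-1/2}\Theta)\le2(1+r)R_N(\Theta).\tag{12}$$
A star-shaped $\Theta$ is contained in $v^{-1/2}\Theta$, so the remaining claims follow. ∎

### 2.3. Proof of Theorems 1.3 and 1.4

For side information $U$ independent of $Z$, let $M_U(t)$ be the Bayes squared error for $\xi$ given $U$ and $\sqrt t\,\xi+Z$.

**Lemma 2.3.** *Fix $t>0$. There is a $U$ attaining*
$$F(\sqrt t\,\xi)=\min_U\{I(\xi;U)+\tfrac t2\mathbb E\|\xi-U\|^2\}$$
*such that $U=\mathbb E[\xi\mid U]$ and*
$$\mathbb E\big[e^{\langle h,\xi-U\rangle}\mid U\big]\le e^{\|h\|^2/(2t)}\quad\text{for all }h.\tag{13}$$
*If the constant $U=\mathbb E\xi$ satisfies (13), it may be chosen. With $D=\mathbb E\|\xi-U\|^2$ and $0<\eta<t$,*
$$M(t+\eta)-2g(t)/\eta\ \le\ M_U(t)\ \le\ D\ \le\ M(t-\eta)+2g(t)/\eta.\tag{14}$$

*Proof of Theorem 1.3.* For the first inequality we may rescale to $t=1$. Use (7) with $h=\xi'-\mathbb E[\xi'\mid\xi]$. Then $\mathbb E\langle Z,h\rangle=M$ by (6), and $\mathbb E\|h\|^2=M+\sigma^2$. Hence
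$$\mathcal I(\xi)\ge I(\xi';\xi)+(M-\sigma^2)/2.$$
Using $\xi$ as a description of $\xi'$ gives $F(\xi)\le I(\xi';\xi)+(M+\sigma^2)/2$. Subtracting, $g\le\sigma^2$.

For the second inequality, take $U$ from Lemma 2.3. Given $\xi$, it is independent of $m_t$, so $\sigma^2(t)\le\mathbb E\|m_t-U\|^2$. Comparing both $m_t$ and $U$ with $\mathbb E[\xi\mid U,\sqrt t\,\xi+Z]$, we get
$$\sigma^2(t)\le2\{M(t)-M_U(t)\}+2\{D-M_U(t)\}.$$
Now apply (14) and $M(t)\le M(t-\eta)$.

For the final assertion, note that $\int_a^b\{M(t-\eta)-M(t+\eta)\}\,dt\le2\eta M(a-\eta)$. Let $n\to\infty$, and then $\eta\to0$. ∎

*Proof of Theorem 1.4.* Apply Lemma 2.3 at $t=1$, where $g(1)\le\mathcal E$. For any prior on $S$, the conditional laws of $\xi$ given $U$ are sub-Gaussian priors on $S$. Thus $D\le\Gamma(S)$, and (14) gives $M(1+\eta)\le\Gamma(S)+2\mathcal E/\eta$. For a sub-Gaussian prior we may take $D=\mathrm{Var}(\xi)$, and (14) gives $\mathrm{Var}(\xi)\le M(1-\eta)+2\mathcal E/\eta$. Taking suprema proves the two bounds.

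If $S$ is star-shaped, then $\sqrt{1-\eta}\,S\subset S\subset\sqrt{1+\eta}\,S$. For $\eta\le\frac12$ it follows that $|\Gamma-R_Q|\le2\eta R_Q+2\mathcal E/\eta$. Choose $\eta=\min\{\frac12,\sqrt{\mathcal E/R_Q}\}$. ∎

## 3. Risk properties of correlated designs and change-point models

The images of $\Theta_n[s]$ under linear maps, and the set $\mathcal C_n[s]$, are unions of $e^{O(sL)}$ subspaces of dimension $O(s)$. The error of least squares is at most twice the largest projection of $Z$ onto the span of one such subspace and the true mean. The $\chi^2$ bound of Section 2.1 therefore gives
$$R_Q=O(sL)\tag{15}$$
for these sets and all their subsets.

### 3.1. Proof of Theorem 1.5

**Lemma 3.1.** *For $\kappa\ge1$ and $0<\delta<1$ there is a constant $K=K(\kappa,\delta)$ with the following property. If a matrix $T$ satisfies $\kappa^{-1}\|x\|^2\le\|Tx\|^2\le\kappa\|x\|^2$ whenever $\|x\|_0\le Ks$, then $T\Theta_n[s]$ is $(Ks,\delta)$-thin.*

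Subsets of thin sets are thin. By the lemma and (15), for each fixed $\delta$ and all large $n$, both $\mathcal E(A\Theta)$ and $\mathcal E(G\Theta)$ are
$$O\big(\delta sL+s\sqrt{KL}+Ks\big).$$
Apply Theorem 1.1, let $n\to\infty$, and then let $\delta\to0$. ∎

### 3.2. Proof of Theorem 1.6

By Theorem 1.5, it suffices to evaluate $\Psi$. We use its expression in Lemma 2.1. That expression depends only on the two quadratic forms restricted to the span of $\Theta$. It increases with $G^\top G$ and with $\Theta$, and decreases with $A^\top A$.

*Lower bound.* We may assume $\gamma>0$. Fix $j$ attaining $\gamma$ and a small $\epsilon>0$. Choose $x$ with at most $j$ nonzero entries and $x^\top\mathbf Ax\le(v_j+\epsilon)x^\top\mathbf Gx$.

Consider vectors $\sum_iy_i\,x(\cdot-i\ell)$. For a sufficiently large fixed spacing $\ell$, absolute summability shows that their two quadratic forms lie within factors $1\pm\epsilon$ of $\|y\|^2x^\top\mathbf Ax$ and $\|y\|^2x^\top\mathbf Gx$. About $n/\ell$ translates fit in $\{1,\dots,n\}$, and $y$ may have $\lfloor s/j\rfloor$ nonzero entries.

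Hence $\Psi$ is at least its value for this $\ell_0$ ball in a sequence model with
$$v=(v_j+\epsilon)(1+\epsilon)/(1-\epsilon)<1.$$
By (1) and Corollary 1.1, that value is $(1-v+o(1))sL/j$. Let $\epsilon\to0$.

*Upper bound.* Fix $0<\epsilon<1/(3\kappa)$. Choose $\ell$ so that deleting entries more than $\ell$ from the diagonal changes $\mathbf A$ and $\mathbf G$ by at most $\epsilon$ in operator norm. After this deletion, subtract $2\epsilon\mathbf I$ from the first matrix and add $\epsilon\mathbf I$ to the second. The resulting banded matrices satisfy
$$0\preceq\mathbf A'\preceq\mathbf A-\epsilon\mathbf I,\qquad\mathbf G\preceq\mathbf G'.$$
Define $v_j'$ and $\gamma'$ from them. Then $\gamma'\to\gamma$ as $\epsilon\to0$. Implied constants below may depend on $\epsilon$, but not on the prior.

Take a prior on $\Theta_n[s]$, and let $u=\mathbb E\theta$ and $w=\mathrm{Var}(\theta)$. Put
$$K=\{i:\mathbb P(\theta_i\ne0)>1/L\},$$
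so that $|K|\le sL$. For $i\notin K$, Cauchy–Schwarz gives $u_i^2\le\mathbb E\theta_i^2/L$. Therefore $\|u_{K^c}\|^2\le w/(L-1)$.

Join two indices of $K\cup\mathrm{supp}\,\theta$ if they are within distance $\ell$. Call a connected component $C$ *free* if it does not meet $K$, and put $e_C=\theta_C^\top\mathbf G'\theta_C$. Distinct components are orthogonal for both banded forms. The vector $\theta-u_K$ has mean $u_{K^c}$ and equals $\theta_C$ on each free component. So for large $n$,
$$\mathrm{Var}(A\theta)\ge\epsilon w+\mathbb E(\theta-u_K)^\top\mathbf A'(\theta-u_K)-O(w/L)\ge\frac{\epsilon w}2+\mathbb E\sum_{C\text{ free}}v'_{|C|}e_C.\tag{16}$$

Obtain a set $J$ from $\mathrm{supp}\,\theta$ by dropping the free components with $e_C\le2L$. Let $q$ be the number of free components kept. We claim that
$$H(J)\le L\,\mathbb Eq+O(s\log L).\tag{17}$$
Split $J$ into its own $\ell$-connected clusters. Each is either a free component or meets the $\ell$-neighborhood of $K$. Mark one point in each cluster, choosing it in that neighborhood when possible. The code has three parts.

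- The $q$ marks of the free clusters cost $qL+s$, since $\sum_q\binom nq(s/n)^q\le e^s$.
- The other marks form a subset of size at most $s$ in a fixed set of size $O(sL)$. They cost $O(s\log L)$.
- The shapes of all clusters, with the positions of their marks, cost $O(s)$.

This proves (17).

Now reconstruct $\theta$ by $\theta_J+\tilde Z_J$. Apply the information bound of Lemma 2.2 to $\theta-u$ and the coordinate subspace of $J$. The distortion is at most $O(s)$ plus the sum of $e_C$ over dropped components. Thus
$$F(G\theta)\le\mathbb E\sum_{C\text{ free}}\min(L,e_C/2)+O(s\log L)+\tfrac s2\log(1+w/s).\tag{18}$$
For each free component,
$$\min(L,e_C/2)-v'_{|C|}e_C/2\le(1-v'_{|C|})L\le\gamma'|C|L.$$
Also $\frac s2\log(1+w/s)-\epsilon w/4\le O(s)$. Subtracting half of (16) from (18), we obtain $\Psi\le\gamma'sL+O(s\log L)$. Let $n\to\infty$, and then $\epsilon\to0$. ∎

### 3.3. Proof of Theorem 1.7

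**Lemma 3.2.** *Let $0<\delta<1/4$ and $L\ge2$.*

*(a) The set $\mathcal C_n[s]$ is $(k,\delta)$-thin with $k=O(s\log(L/\delta))$.*

*(b) For each $\theta_0\in\mathcal C_n[s]$ there is a list $\mathcal W$ of subspaces of dimension at most $2s+1$ such that*
$$\log|\mathcal W|\le\lfloor s/2\rfloor L+O(s\log(L/\delta))$$
*and $\mathrm{dist}(\theta-\theta_0,\mathcal W)^2\le8\delta\|\theta-\theta_0\|^2$ for every $\theta\in\mathcal C_n[s]$.*

Take a prior with $\mathrm{Var}(\theta)=w$. Some point $\theta_0$ of its support satisfies $\mathbb E\|\theta-\theta_0\|^2\le2w$. Apply Lemma 2.2 to $v^{-1/2}(\theta-\theta_0)$ with the nearest subspace in $\mathcal W$, and use $\log(1+x)\le\delta x+\log(1/\delta)$. This gives
$$F(G\theta)\le H_0+9\delta w/v,\qquad H_0=\lfloor s/2\rfloor L+O(s\log(L/\delta)).$$
A constant description gives $F(G\theta)\le w/(2v)$.

For $\delta<v/18$, average these two bounds with weights $1-v+18\delta$ and $v-18\delta$. The coefficient of $w$ is then at most $\frac12$. By Lemma 2.1,
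$$\Psi(\mathcal C_n[s])\le(1-v+18\delta)H_0.$$
By part (a) and (15), $\mathcal E(\mathcal C_n[s])=(O(\delta)+o(1))sL$. Theorem 1.1 now yields
$$R_N(\mathcal C_n[s])\le(1+o(1))\lfloor s/2\rfloor L/(1+r).$$

Since $\mathcal C_n[s]$ is a cone, (12) gives $R_Q\le2(1+r)R_N$. On the other hand, $\mathcal C_n[s]$ contains $\Theta_n[\lfloor s/2\rfloor]$, whose minimax squared error is $(2+o(1))\lfloor s/2\rfloor L$ (Donoho, Johnstone, Hoch and Stern, 1992; Johnstone, 2013, Ch. 8). These three bounds prove both assertions. ∎

## 4. Future work

A prior that nearly attains $\Psi$ in Lemma 2.1 has Bayes risk within $\mathcal E(G\Theta)$ of $\Psi$ or larger, so the theory identifies asymptotically least favorable priors. The matching predictive density comes from the minimax theorem. We have not constructed a computable or adaptive Bayes rule at this level of generality. Also, Theorem 1.3 is necessary and sufficient at the level of priors, whereas thinness is only shown to be sufficient. It would be useful to know the exact geometric condition, especially for designs with unbounded sparse condition numbers.

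## 5. Appendix: Proof Details

### 5.1. Proofs of the lemmas used in Section 2

**Proof of Lemma 2.1.** We use the following form of the minimax theorem (Fan, 1953; Johnstone, 2013, App. A). If $\mathcal Q$ is compact and convex, and each $f_\theta:\mathcal Q\to(-\infty,\infty]$ is convex and lower semicontinuous, then
$$\inf_Q\sup_\theta f_\theta(Q)=\sup_\pi\inf_Q\mathbb E_\pi f_\theta(Q),$$
where $\pi$ ranges over finitely supported priors.

For $R_N$, compactify the space of $Y$ by one point. Let $\mathcal Q$ consist of the joint laws of $(x,y)$ with first marginal $N(0,\mathbf I)$. This set is convex and weakly compact, and its members correspond to predictive distributions. The risk of $Q$ is the divergence of the true joint law from $\ell_\theta Q$, where $\ell_\theta(x)$ is the likelihood ratio of $N(A\theta,\mathbf I)$ to $N(0,\mathbf I)$.

The map $Q\mapsto\ell_\theta Q$ is weakly continuous, because $\ell_\theta$ is continuous and the first marginal is fixed. Hence the risk is convex and lower semicontinuous. Removing the singular part of a predictive distribution and renormalizing cannot increase its risk. The first identity now follows from (4).

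For $\Psi$, the Gibbs variational formula gives
$$F(\xi)=\inf_Q\Big\{-\mathbb E\log\int e^{-\|\xi-c\|^2/2}Q(dc)\Big\},\tag{19}$$
where $Q$ may be restricted to the convex hull of the support of $\xi$. Fix $u$. Let $\mathcal Q$ be the subprobability measures on the range of $G$, with the vague topology, and set
$$f_\theta(Q)=-\log\int e^{-\|G\theta-c\|^2/2}Q(dc)-\tfrac12\|A(\theta-u)\|^2.$$
The kernel vanishes at infinity, so the minimax theorem applies. Its left side is the logarithm of the infimum in (2). Its right side is $\sup_\pi\{F(G\theta)-\frac12\mathbb E\|A(\theta-u)\|^2\}$. Maximizing over $u$ gives the second identity. ∎

**Proof of Lemma 2.2.** The first bound follows from Pythagoras' theorem. Given $V$, the vector $W$ is the output of a Gaussian channel of dimension $j\le k$. Its information is at most $\frac j2\log(1+\mathbb E[\|\Delta\|^2\mid V]/j)$. This expression increases with $j$ and is concave in the second moment. The chain rule and Jensen's inequality finish the proof. ∎

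**Proof of Lemma 2.3.** The optimality conditions used here are classical in rate–distortion theory (Berger, 1971). By compactness, there is a probability measure $Q$ minimizing $-\mathbb E\log z(\xi)$, where $z(\xi)=\int e^{-t\|\xi-c\|^2/2}Q(dc)$. By convexity, $Q$ is a minimizer if and only if
$$\mathbb E\big[e^{-t\|\xi-c\|^2/2}/z(\xi)\big]\le1\quad\text{for all }c.\tag{20}$$
Equality then holds for $Q$-almost every $c$.

Given $\xi$, draw $U$ from $e^{-t\|\xi-c\|^2/2}Q(dc)/z(\xi)$. Then $U$ has law $Q$ and attains $F(\sqrt t\,\xi)$. Substituting $c=U+h/t$ in (20) gives (13), which forces $U=\mathbb E[\xi\mid U]$. Conversely, if the constant $\mathbb E\xi$ satisfies (13), the point mass there satisfies (20).

Write $Y_\tau=\sqrt\tau\,\xi+Z$. The chain rule and (5) give
$$g(t)=I(\xi;U\mid Y_t)+\tfrac12\int_0^t\{D-M_U(\tau)\}\,d\tau.$$
Both terms are nonnegative, so each is at most $g(t)$. The second is at least $\frac\eta2\{D-M(t-\eta)\}$, which proves the last inequality in (14). For the first term,
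$$I(\xi;U\mid Y_t)-I(\xi;U\mid Y_{t+\eta})=\tfrac12\int_t^{t+\eta}\{M(\tau)-M_U(\tau)\}\,d\tau\ge\tfrac\eta2\{M(t+\eta)-M_U(t)\}.$$
This proves the first inequality in (14). The middle one holds because $D=M_U(0)$. ∎

### 5.2. Proofs of the lemmas used in Section 3

**Proof of Lemma 3.1.** We iterate the device of isolating the largest coordinates, familiar from Candès, Romberg and Tao (2006). Put $\epsilon=\delta/(6\kappa^2)$ and $N=\lceil\epsilon^{-2}\rceil$, and take $K\ge N$.

For a unit vector $z$ with $\|z\|_0\le2s$, let $\tau(z)$ index the $Ns$ entries of $T^\top Tz$ that are largest in absolute value. These entries have Euclidean norm at most $\kappa$, so every other entry is at most $\kappa/\sqrt{Ns}$ in absolute value. Consequently
$$|\langle Tz,Ty\rangle|\le\kappa\epsilon\|y\|\quad\text{if }\|y\|_0\le s\text{ and }y\text{ vanishes on }\tau(z).\tag{21}$$

For each index set $C$ with $1\le|C|\le2s$, fix an $\epsilon$-net of the unit sphere of $\mathbb R^C$ with at most $(3/\epsilon)^{2s}$ points. Call $C'$ a *successor* of $C$ if $|C'|\le2s$ and $C\subset C'\subset C\cup\tau(z)$ for some $z$ in this net. A set has at most $(3/\epsilon)^{2s}2^{Ns}$ successors.

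To the point $T\theta$ assign the subspaces $T\mathbb R^C$, for all $C$ reached from $\mathrm{supp}\,\theta$ in at most $N$ steps. This is well defined because $T$ is injective on $\Theta_n[s]$. For a suitable $K(\kappa,\delta)$, the list has at most $e^{Ks}$ members.

Let $x=\theta'-\theta$ and $C_0=\mathrm{supp}\,\theta$. If $x_{C_0}=0$, then $Tx$ lies in a subspace listed for $\theta'$, and (3) holds. Otherwise define recursively
$$C_{j+1}=C_j\cup\big(\mathrm{supp}\,\theta'\cap\tau(z_j)\big),$$
where $z_j$ is a net point within $\epsilon$ of $x_{C_j}/\|x_{C_j}\|$. The increments are disjoint. So for some $j<N$, the vector $y_1=x_{C_{j+1}\setminus C_j}$ has norm at most $\epsilon\|x\|$.

Write $p=x_{C_j}$ and $p'=x-p=y_1+y_2$. The vector $y_2$ is carried by $\mathrm{supp}\,\theta'$ and vanishes on $\tau(z_j)$. By (21) and the net approximation,
$$|\langle Tp,Tp'\rangle|\le\kappa\epsilon\|x\|^2+2\kappa\epsilon\|x\|^2\le3\kappa^2\epsilon\|Tx\|^2.$$
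Now $Tp$ lies in a subspace listed for $\theta$, and $Tp'$ lies in one listed for $\theta'$. The left side of (3) is therefore at most
$$\|Tp'\|^2+\|Tp\|^2=\|Tx\|^2-2\langle Tp,Tp'\rangle\le(1+\delta)\|Tx\|^2.\qquad∎$$

**Proof of Lemma 3.2.** The *breakpoints* of $\theta$ are $0$, $n$ and the indices $i$ with $\theta_i\ne\theta_{i+1}$. Call the integers $\lceil(1+\delta)^j\rceil$, $j\ge0$, *grid lengths*. Rounding a positive integer down to a grid length loses at most a fraction $\delta$ of it.

(a) In each segment of $\theta$, mark the endpoints and the points whose distance from either endpoint is a grid length. By concavity of the logarithm, there are $O(sL/\delta)$ marks. For each set of at most $4s+2$ marks, list the subspace of vectors that change only at those marks. The dimensions and the logarithm of the list size are $O(s\log(L/\delta))$.

The breakpoints of $\theta$ and $\theta'$ together cut $\Delta=\theta'-\theta$ into at most $2s+1$ constant pieces. Consider a piece with an endpoint that is a breakpoint of $\theta$. It contains an interval between marks of $\theta$ covering at least a fraction $1-\delta$ of it. Keeping $\Delta$ on all these intervals, and setting it to zero elsewhere, gives a vector in a subspace listed for $\theta$.

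Every piece has an endpoint belonging to $\theta$ or to $\theta'$. So each piece contributes at most $1+\delta$ times its squared norm to the left side of (3).

(b) Call the breakpoints of $\theta_0$ *anchors*. There are at most $s$ other breakpoints $\tau$ of $\theta$. For each, let $p(\tau)$ be the nearer of its two neighbors among the breakpoints of $\theta$ and $\theta_0$, taking the left one in a tie. Put $\lambda(\tau)=|\tau-p(\tau)|$.

The only cycles of $p$ are pairs of mutual nearest neighbors, and there are at most $\lfloor s/2\rfloor$ such pairs. Make the left point of each pair a new anchor. Every remaining point now belongs to a chain of consecutive breakpoints leading to an anchor. Along such a chain, $\lambda$ does not increase as the anchor is approached.

Set $\hat\tau=\tau$ for anchors. Work outward along each chain, placing $\hat\tau$ by rounding the distance from $\widehat{p(\tau)}$ to $\tau$ down to a grid length. By induction, that distance is at most $2\lambda(\tau)$, and
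$$|\hat\tau-\tau|\le2\delta\lambda(\tau)<\lambda(\tau)/2.$$

Let $x=\theta-\theta_0$. Form $\hat x$ by moving each $\tau$ to $\hat\tau$ and keeping the levels of $x$. The intervals swept by these moves are disjoint. If $a_-(\tau)$ and $a_+(\tau)$ are the levels on the two sides of $\tau$, then
$$\|x-\hat x\|^2\le\sum_\tau2\delta\lambda(\tau)\cdot2\{a_-(\tau)^2+a_+(\tau)^2\}\le8\delta\|x\|^2.$$
The last step uses that $\lambda(\tau)$ is at most the length of either adjacent piece.

Let $\mathcal W$ contain, for each possible set of points $\hat\tau$, the subspace of vectors that change only at those points. Given $\theta_0$, such a set is determined by three items.

- The new anchors have at most $\exp\{\lfloor s/2\rfloor L+O(s)\}$ choices.
- The lengths of the left and right chains at each anchor have $e^{O(s)}$ choices.
- The exponents of the grid lengths are at most $s$ nonnegative integers. Since $\sum_\tau\lambda(\tau)\le2n$, their sum is $O(sL/\delta)$. They therefore have $\exp\{O(s\log(L/\delta))\}$ choices.

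Multiplying these counts proves (b). ∎

## References

Berger, T. (1971). *Rate Distortion Theory.* Prentice-Hall.

Birgé, L. (1983). Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrsch. Verw. Gebiete* **65**, 181–237.

Brown, L. D., George, E. I. and Xu, X. (2008). Admissible predictive density estimation. *Ann. Statist.* **36**, 1156–1170.

Candès, E. J., Romberg, J. and Tao, T. (2006). Stable signal recovery from incomplete and inaccurate measurements. *Comm. Pure Appl. Math.* **59**, 1207–1223.

Donoho, D. L., Johnstone, I. M., Hoch, J. C. and Stern, A. S. (1992). Maximum entropy and the nearly black object. *J. Roy. Statist. Soc. B* **54**, 41–81.

Fan, K. (1953). Minimax theorems. *Proc. Natl. Acad. Sci. USA* **39**, 42–47.

Gangopadhyay, U. and Mukherjee, G. (2019). Sparse minimax optimality of Bayes predictive density estimates from clustered discrete priors. arXiv:1905.09451.

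Gao, C., Han, F. and Zhang, C.-H. (2020). On estimation of isotonic piecewise constant signals. *Ann. Statist.* **48**, 629–654.

George, E. I., Liang, F. and Xu, X. (2006). Improved minimax predictive densities under Kullback–Leibler loss. *Ann. Statist.* **34**, 78–91.

Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* **51**, 1261–1282.

Haussler, D. and Opper, M. (1997). Mutual information, metric entropy and cumulative relative entropy risk. *Ann. Statist.* **25**, 2451–2492.

Hou, Z. and Liu, J. (2026). Recovery thresholds for hidden weighted sparse graphs. arXiv:2606.14335.

Johnstone, I. M. (2013). *Gaussian Estimation: Sequence and Wavelet Models.* Book draft.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1**, 38–53.

Lee, D. Z., Pernice, F., Rajaraman, A. and Zadik, I. (2025). The fundamental limits of recovering planted subgraphs. arXiv:2503.15723.

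Liang, F. and Barron, A. (2004). Exact minimax strategies for predictive density estimation, data compression, and model selection. *IEEE Trans. Inform. Theory* **50**, 2708–2726.

Mukherjee, G. and Johnstone, I. M. (2015). Exact minimax estimation of the predictive density in sparse Gaussian models. *Ann. Statist.* **43**, 937–961.

Mukherjee, G. and Johnstone, I. M. (2017). On minimax optimality of sparse Bayes predictive density estimates. arXiv:1707.04380.

Neykov, M. (2022). On the minimax rate of the Gaussian sequence model under bounded convex constraints. arXiv:2201.07329.

Niles-Weed, J. and Zadik, I. (2020). The all-or-nothing phenomenon in sparse tensor PCA. *Adv. Neural Inf. Process. Syst.* **33**.

Ročková, V. (2023). Adaptive Bayesian predictive inference in high-dimensional regression. arXiv:2309.02369.

Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* **27**, 1564–1599.

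Zadik, I. (2026). A Bayesian proof and interpretation of Talagrand's majorizing measure theorem. arXiv:2605.30321.

Zhai, P. S. and Ročková, V. (2026). Horseshoe predictive inference. arXiv:2604.16661.
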